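\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Classification of real deformed CMS problems]{Lie superalgebras and the classification of real deformed quantum Calogero-Moser problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the classification problem for Calogero-Moser-Sutherland operators with repulsive potentials which satisfy the locus conditions. For integer multiplicities it is solved in every dimension $N\ge2$: besides the root systems there are only two series, both coming from Lie superalgebras, and the planar configuration $AG_2$. For arbitrary positive multiplicities the underlying set of vectors is shown to be a projection of a root system, and for $N\ge8$ the only operators are those of Olshanetsky--Perelomov and Sergeev--Veselov. This bound is sharp. The same results hold for elliptic potentials.
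\end{abstract}

\tableofcontents

\section{Introduction}

In 1996 Chalykh, Feigin and Veselov (see \cite{CFV1}) noticed that the quantum Sutherland problem survives a change in the mass of one particle: the operator
$$
-\sum_{i=1}^n\frac{\partial^2}{\partial x_i^2}-k\frac{\partial^2}{\partial y^2}+\sum_{i<j}\frac{2k(k+1)}{\sin^2(x_i-x_j)}+\sum_{i=1}^n\frac{2(k+1)}{\sin^2(x_i-y)}
$$
is completely integrable. Until then the known Calogero-Moser-Sutherland (CMS) operators had all been attached to root systems \cite{OP}.

Sergeev and Veselov \cite{SV1} traced such deformed operators to the root systems of Lie superalgebras. In \cite{SV2} they obtained the two classical families, at $k=-\frac12,-1,-2$, as radial parts of Laplace operators on symmetric superspaces, and for one series they matched the spectral decomposition with projective modules. The passage from symmetric superspaces to deformed root systems and invariant differential operators is now well understood \cite{RSS,RSSS}.

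These results produce operators out of Lie theory. The opposite question is whether Lie theory accounts for all of them. This is the classification problem for locus configurations, which goes back to \cite{CFV2} and is discussed in \cite{Ch,BC}. We address it here for real trigonometric potentials.

Let $V$ be a Euclidean space of dimension $N\ge2$. A {\it configuration} is a finite spanning set $R=-R\subset V\setminus\{0\}$, whose elements we call {\it roots}, together with {\it couplings} $g_\alpha=g_{-\alpha}>0$. Parallel roots are allowed. The corresponding operator is
\begin{equation}\label{L}
L=-\Delta+u(x),\qquad u(x)=\sum_{\alpha\in R/\pm}\frac{c_\alpha}{\sin^2(\alpha,x)},\qquad c_\alpha=g_\alpha(\alpha,\alpha).
\end{equation}
We consider configurations up to similarity. We assume that they are {\it irreducible}, that is, not contained in a union of two proper orthogonal subspaces; otherwise the variables separate.

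Near a singular hyperplane $H$ the potential behaves like $g_H/\mathrm{dist}(x,H)^2$, where $g_H$ is the sum of the couplings of the terms singular on $H$. The {\it multiplicity} $\mu_H>0$ is defined by $g_H=\mu_H(\mu_H+1)$. Let $w_H$ be the reflection in $H$. We call $R$ a {\it locus configuration} if for every singular hyperplane $H$
\begin{itemize}
\item either $H$ is a {\it mirror}, meaning that $u\circ w_H=u$,
\item or $\mu_H\in\mathbb N$ and $u\circ w_H-u$ vanishes on $H$ to order at least $2\mu_H$.
\end{itemize}
It is called {\it integer} if all $\mu_H$ are integers. In that case these are the conditions of trivial monodromy, which underlie the existence of a Baker--Akhiezer function and algebraic integrability \cite{CFV2,Ch}. The version for arbitrary multiplicities follows Berest and Chalykh \cite{BC}; see \cite{T} for the reason why mirrors are needed at non-integer multiplicities.

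Here are the basic examples. First, there are the crystallographic root systems, including $BC_N$, with couplings invariant under the Weyl group.

Next, let $n,m\ge1$ and $k>0$, $k\ne1$. Take orthogonal vectors $e_1,\dots,e_{n+m}$ with $h_i=(e_i,e_i)$ equal to $1$ for $i\le n$ and to $k$ for $i>n$. The configuration $A(n|m)$ consists of the roots $e_i-e_j$, and $BC(n|m)$ consists of $\pm e_i\pm e_j,\ \pm e_i,\ \pm2e_i$. The couplings are given by
$$
c_{e_i\pm e_j}=\frac{2k(k+1)}{h_ih_j},\qquad
(g_{e_i},g_{2e_i})=\begin{cases}\bigl(p(p+2q+1),\,q(q+1)\bigr),& i\le n,\\ \bigl(r(r+2s+1),\,s(s+1)\bigr),& i>n,\end{cases}
$$
where $p,q,r,s\ge0$ satisfy
\begin{equation}\label{rel}
p=kr,\qquad 2q+1=k(2s+1),
\end{equation}
and roots with zero coupling are omitted. These are the deformed systems of \cite{SV1,SV2}, associated with the general linear and orthosymplectic Lie superalgebras.

Finally, $AG_2$ consists of the root system $G_2$ and the doubles of its short roots. The couplings of the long, short and doubled roots are $\mu(\mu+1)$, $9\mu(\mu+1)$ and $2$. It was found by Fairley and Feigin, see \cite{FV}.

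Our main theorem is the following.

\begin{thm}\label{main}
The irreducible integer locus configurations in dimension $N\ge2$ are precisely

$1)$ the root systems with integer multiplicities;

$2)$ $A(n|1)$ with $n\ge2$ and integer $k\ge2$;

$3)$ $BC(n|1)$ with $k>1$ and integer $p,q,r,s$, where $k$ is an integer if $n\ge2$;

$4)$ $AG_2$ with $\mu\in\mathbb N$.
\end{thm}

Without the integrality assumption we prove the following.

\begin{thm}\label{stable}
Let $R$ be an irreducible locus configuration in dimension $N\ge2$. Then $R\cup\{0\}$ is linearly isomorphic to the projection of a root system along some of its simple roots. If $N\ge8$, then $R$ is a root system with invariant couplings, $A(n|m)$ or $BC(n|m)$. The last statement fails for $N=7$.
\end{thm}

Thus from dimension $8$ on, Lie algebras and Lie superalgebras explain every operator of our class. The configurations in both lists are known, and so is the integrability of their operators \cite{OP,SV1,FV}. What is new is that the lists are complete.

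Earlier classification results either assume a classical Weyl symmetry \cite{OS} or concern the plane. Real planar rational configurations were studied by Muller \cite{Mu}. The planar trigonometric case was studied by Fairley and Feigin (see the account in \cite{FV}), so we claim no novelty for the list in Theorem \ref{main} when $N=2$. We know of no previous classification for $N\ge3$ in which the shape of $R$ is not prescribed. Theorem \ref{stable} uses the classification of generalised root systems by Cuntz and M\"uhlherr \cite{CM}. The proof of Theorem \ref{main} is independent of it and is based on the convex hull of $R$. Complex configurations are not covered; see Section 9.

In Section 2 the locus conditions are turned into linear equations on root strings. In Section 3 we deduce from them the axioms of a generalised root system. Section 4 treats the classical series and large dimensions. The root polytope is studied in Section 5, the plane in Section 6, and the main theorem is proved in Section 7. Section 8 contains two exceptional examples and the elliptic version of the results.

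\section{Locus conditions and strings}

For $\alpha\in R$ let $w_\alpha$ be the linear reflection along $\alpha$. An {\it $\alpha$-string} is a non-empty set $S=R\cap(\beta+\mathbb Z\alpha)$ with $\beta\notin\mathbb R\alpha$. Put
$$
\sigma_\nu(\alpha,S)=\sum_{\gamma\in S}c_\gamma(\alpha,\gamma)^{2\nu-1},\qquad\nu\in\mathbb N.
$$
Sums of this kind are familiar from \cite{Ch,F1}. The string is {\it symmetric} if $w_\alpha$ preserves it together with its couplings. The root $\alpha$ is {\it symmetric} if all $\alpha$-strings are. In that case $w_\alpha$ is a symmetry of the configuration, and $2(\alpha,\gamma)/(\alpha,\alpha)\in\mathbb Z$ for all roots $\gamma$ not parallel to $\alpha$.

A root $\alpha$ is {\it maximal} if $t\alpha\notin R$ for $t>1$. Only one term of $u$ is then singular on the hyperplane $(\alpha,x)=\pi$. We denote the multiplicity of this hyperplane by $\mu_\alpha$, so that $g_\alpha=\mu_\alpha(\mu_\alpha+1)$.

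\begin{proposition}\label{strings}
Every locus configuration has the following properties.

{\rm (S1)} $\sigma_1(\alpha,S)=0$ for every root $\alpha$ and every $\alpha$-string $S$.

{\rm (S2)} If $\alpha$ is maximal and not symmetric, then $\mu_\alpha\in\mathbb N$ and $\sigma_\nu(\alpha,S)=0$ for all $\nu\le\mu_\alpha$ and all $\alpha$-strings $S$.
\end{proposition}

\begin{proof}
Let $H_l$, $l\in\mathbb Z$, be the hyperplanes $(\alpha,x)=\pi l$. Suppose that each of them is a mirror or has multiplicity at least $\nu$. We first show that then $\sigma_\nu(\alpha,S)=0$ for all $S$.

Choose a generic $y\in\alpha^\perp$ and let $P$ be the set of roots with $(\gamma,y)>0$. Put $f(z)=\sin^{-2}z$. The terms of $u$ singular on $H_l$ are even with respect to $H_l$, and the other terms parallel to $\alpha$ depend only on $(\alpha,x)$. Hence
\begin{equation}\label{der}
\sum_{\gamma\in P}c_\gamma(\alpha,\gamma)^{2\nu-1}f^{(2\nu-1)}((\gamma,x))
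\end{equation}
is constant on every $H_l$. Replace $x$ by $x+i\tau y$ with $\tau>0$ and use $f(z)=-4\sum_{j\ge1}je^{2ijz}$. Letting $\tau\to\infty$ we see that the constants are zero.

The functions $e^{2i(\lambda,x)}$ are characters of the group $\bigcup_lH_l$, and two of them coincide exactly when the vectors $\lambda$ agree modulo $\mathbb Z\alpha$. Therefore for every class $\kappa\in V/\mathbb Z\alpha$
$$
\sum_{j\ge1}j^{2\nu}\sum_{S\subset P,\ jS\subset\kappa}\sigma_\nu(\alpha,S)=0.
$$
Take for $\kappa$ the class of a string $S\subset P$. The terms with $j\ge2$ involve only strings of smaller height $(\gamma,y)$, so $\sigma_\nu(\alpha,S)=0$ by induction on the height. Every other string is the negative of one in $P$.

The assumption always holds for $\nu=1$, which gives (S1).

Now let $\alpha$ be maximal and suppose that $H_1$ is a mirror. The function $x\mapsto\sum_{H\ni x}g_H$ is preserved by $w_{H_1}$, and it is maximal exactly where all terms of $u$ are singular. This happens at $0$, hence also at $w_{H_1}(0)=2\pi\alpha/(\alpha,\alpha)$. So $2(\alpha,\gamma)/(\alpha,\alpha)\in\mathbb Z$ for all $\gamma\in R$, the vector $w_{H_1}(0)$ is a period of $u$, and $u\circ w_\alpha=u$. The potential determines the configuration, so $\alpha$ is symmetric.

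Consequently, for a non-symmetric maximal $\alpha$ the hyperplane $H_1$ is not a mirror and $\mu_\alpha\in\mathbb N$. Since $g_{H_l}\ge g_\alpha$ for all $l$, the assumption holds for $\nu\le\mu_\alpha$.
\end{proof}

We call a configuration {\it balanced} if it satisfies (S1) and (S2). We will use nothing else about locus configurations. The advantage is that being balanced, and being integer, obviously pass to the {\it sections} $R\cap U$ by subspaces $U$ spanned by roots.

\begin{corollary}\label{two}
If a maximal root $\alpha$ of a balanced configuration has a non-symmetric string with two elements, then $\mu_\alpha=1$.
\end{corollary}

\begin{proof}
Otherwise $\sigma_1=\sigma_2=0$ on this string. Then the two scalar products with $\alpha$ are opposite and the two numbers $c_\gamma$ are equal, so the string is symmetric.
\end{proof}

Suppose that $e_1,e_2,\dots$ are orthogonal, $h_i=(e_i,e_i)$, and all roots are among $\pm e_i\pm e_j,\pm e_i,\pm2e_i$. The strings of $e_i+e_j$ not orthogonal to it are, up to sign, contained in
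$$
\{e_i\pm e_l,\,-e_j\pm e_l\},\qquad\{e_i,-e_j\},\qquad\{2e_i,\,e_i-e_j,\,-2e_j\}.
$$
With zero couplings for absent roots, the equations $\sigma_1=0$ read
\begin{equation}\label{eq1}
c_{e_i\pm e_l}\,h_i=c_{-e_j\pm e_l}\,h_j,\qquad h_i^2g_{e_i}=h_j^2g_{e_j},
\end{equation}
\begin{equation}\label{eq2}
8h_i^2g_{2e_i}+c_{e_i-e_j}(h_i-h_j)-8h_j^2g_{2e_j}=0.
\end{equation}
If $h_i=h_j$ or $g_{e_i-e_j}=2$, then (\ref{eq2}) says that
\begin{equation}\label{eq3}
h_i^2(4g_{2e_i}+1)=h_j^2(4g_{2e_j}+1).
\end{equation}
For $h_i=1$, $h_j=k$ the second equation in (\ref{eq1}) and equation (\ref{eq3}) are together equivalent to (\ref{rel}).

\begin{proposition}\label{converse}
Root systems, $A(n|m)$, $BC(n|m)$ and $AG_2$ are locus configurations.
\end{proposition}

\begin{proof}
In these examples all hyperplanes of symmetric roots are mirrors. The remaining hyperplanes belong to the roots $\pm e_i\pm e_j$ with $h_i\ne h_j$ or to the doubled roots of $AG_2$. They have multiplicity $1$, and the terms of $u$ parallel to such a hyperplane are even with respect to it. On the hyperplane, all roots of one string take the same value modulo $\pi$. So it is enough to check that $\sigma_1=0$.

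For $A(n|m)$ and $BC(n|m)$ this is (\ref{eq1}) and (\ref{eq3}). For a doubled root of $AG_2$, a non-symmetric string consists of a short and a long root. Their scalar products with it are in the ratio $1:(-3)$, and the numbers $c_\gamma$ are in the ratio $3:1$.
\end{proof}

The configuration $AG_2$ is integer exactly when $\mu\in\mathbb N$, because $9\mu(\mu+1)+2=(3\mu+1)(3\mu+2)$. The multiplicities of $BC(n|m)$ are $1$, $p+q$, $q$, $r+s$, $s$ (when non-zero), together with $k$ if $n\ge2$ and $k^{-1}$ if $m\ge2$. Those of $A(n|m)$ are $1$, $k$ and $k^{-1}$ under the same conditions. Exchanging the two groups of vectors replaces $k$ by $k^{-1}$. Hence the integer members of these families are those listed in Theorem \ref{main}.

\section{Generalised root systems}

Following Dimitrov and Fioresi \cite{DF}, a finite spanning subset $\bar R$ of a Euclidean space is called a {\it generalised root system} if for all $\alpha,\beta\in\bar R$
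\begin{gather*}
(\alpha,\beta)>0\ \Rightarrow\ \alpha-\beta\in\bar R,\qquad(\alpha,\beta)<0\ \Rightarrow\ \alpha+\beta\in\bar R,\\
(\alpha,\beta)=0\ \Rightarrow\ \bigl(\alpha+\beta\in\bar R\ \Leftrightarrow\ \alpha-\beta\in\bar R\bigr).
\end{gather*}
This notion is different from the one with the same name used in \cite{SV1}.

\begin{thm}\label{grs}
If $R$ is irreducible and balanced and $N\ge2$, then $R\cup\{0\}$ is a generalised root system.
\end{thm}

\begin{proof}
Since $R=-R$, the first two axioms are equivalent. By (S1) and the positivity of the couplings, an $\alpha$-string containing a root $\gamma$ with $(\alpha,\gamma)>0$ also contains one with $(\alpha,\gamma)<0$.

Suppose that the first axiom fails for a non-parallel pair. Choose such a pair with $|\alpha|\ge|\beta|$ and $|\alpha|$ as large as possible. Let $j\ge1$ be the least integer with $\gamma=j\alpha-\beta\in R$. It exists by the above, and $j\ge2$. Then
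$$
(\gamma,\alpha)\ge2(\alpha,\alpha)-(\alpha,\beta)>(\alpha,\alpha),
$$
so $|\gamma|>|\alpha|$. By the choice of $\alpha$ the axiom holds for the pair $\gamma,\alpha$. Thus $(j-1)\alpha-\beta\in R$, a contradiction.

Next let $\alpha=ae$ and $\beta=be$ with $|e|=1$ and $a>b>0$. By irreducibility there is a root $\gamma=te+v$ with $t>0$ and $0\ne v\perp e$. Subtracting $\beta$ several times we may assume that $t\le b$. Then $\gamma-\alpha$ and $\gamma-\beta$ are non-parallel roots with scalar product $(t-a)(t-b)+(v,v)>0$. Hence $\alpha-\beta\in R$.

Finally, let $(\alpha,\beta)=0$ and $\alpha+\beta\in R$. The $\alpha$-string through $\beta$ contains $\beta-j\alpha$ for some $j\ge1$. Adding $\alpha$ repeatedly we get $\beta-\alpha\in R$.
\end{proof}

We use this theorem constantly without reference. In particular, two non-parallel roots are orthogonal if neither their sum nor their difference is a root.

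The following result was conjectured in \cite{DF}. Its proof rests on the classification of finite Weyl groupoids \cite{CH}.

\begin{thm}[Cuntz and M\"uhlherr \cite{CM}]\label{cm}
Every irreducible generalised root system of rank at least $2$ is linearly isomorphic to the orthogonal projection of a root system (with $0$ added) along the span of some of its simple roots.
\end{thm}

This gives the first statement of Theorem \ref{stable}. The isomorphism need not be an isometry, so the metric and the couplings remain to be found.

\section{Triangles and the classical series}

From now on $R$ is irreducible and balanced. A {\it triangle} is a triple of non-parallel maximal roots with $\alpha_0+\alpha_1+\alpha_2=0$ such that $\{\alpha_{i'},-\alpha_{i''}\}$ is an $\alpha_i$-string whenever $\{i,i',i''\}=\{0,1,2\}$.

\begin{lemma}\label{triangle}
Every triangle is acute and isosceles. Normalise it by
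$$
|\alpha_0|^2=2,\qquad|\alpha_1|^2=|\alpha_2|^2=j+1,\qquad j>0.
$$
If $j=1$, the three couplings are equal. If $j\ne1$, then $\mu_{\alpha_1}=\mu_{\alpha_2}=1$ and $\mu_{\alpha_0}=j$.
\end{lemma}

\begin{proof}
Put $d_i=-(\alpha_{i'},\alpha_{i''})$, so that $|\alpha_i|^2=d_{i'}+d_{i''}$. Property (S1) gives $c_{\alpha_{i'}}d_{i''}=c_{\alpha_{i''}}d_{i'}$. Hence all $d_i$ are positive and
$$
g_{\alpha_i}=\frac{Cd_i}{d_0+d_1+d_2-d_i}
$$
for some constant $C$. If $d_{i'}\ne d_{i''}$, then $g_{\alpha_i}=2$ by Corollary \ref{two}. The right-hand side is strictly increasing in $d_i$ when the sum is fixed, so the three $d_i$ cannot be distinct. We may thus take $d_1=d_2=1$ and $d_0=j$. For $j\ne1$ we get $C=2(j+1)$ and $g_{\alpha_0}=j(j+1)$.
\end{proof}

We call $j$ the {\it type} of the triangle, $\alpha_0$ its {\it base} and $\alpha_1,\alpha_2$ its {\it legs}. The apex angle $\varphi$ and the base angle $\psi$ satisfy
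\begin{equation}\label{angles}
\cos\varphi=\frac j{j+1},\qquad\cos^2\psi=\frac1{2(j+1)}.
\end{equation}

\begin{proposition}\label{classical}
$1)$ If $R$ is linearly isomorphic to the root system $A_N$, then it is this root system with constant coupling, or $A(n|m)$.

$2)$ Let $N\ge3$, let $e_1,\dots,e_N$ be a basis of $V$, and suppose that
$$
\{\pm e_i\pm e_j\}\subset R\subset\{\pm e_i\pm e_j,\ \pm e_i,\ \pm2e_i\}.
$$
If $N=3$, assume also that the basis is orthogonal. Then $R$ is a root system with invariant couplings, or $BC(n|m)$.
\end{proposition}

\begin{proof}
$1)$ Write the roots as $e_i-e_j$. Roots with disjoint pairs of indices are orthogonal. Therefore $h_i=(e_i-e_j,e_i-e_l)$ does not depend on the distinct indices $j,l\ne i$, and the metric is induced by orthogonal vectors $e_i$ with $(e_i,e_i)=h_i$.

Every three indices give a triangle whose numbers $d$ are the corresponding $h$. By Lemma \ref{triangle} the $h_i$ are positive and take at most two values, and $c_{e_i-e_j}h_ih_j$ is constant. If there are two values, this constant is fixed by $g_{e_i-e_j}=2$ for $h_i\ne h_j$.

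$2)$ For $N\ge4$ the roots $e_i\pm e_j$ are orthogonal to $e_l\pm e_t$ whenever the indices are distinct, so the basis is orthogonal in all cases. Any three indices, with any choice of signs, give a triangle. As before, the $h_i$ take at most two values, $c_{e_i\pm e_j}h_ih_j$ is constant, and $g_{e_i\pm e_j}=2$ for $h_i\ne h_j$. The remaining couplings are governed by (\ref{eq1}) and (\ref{eq3}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable} for $N\ge8$]
Apply Theorem \ref{cm}. Since $R$ is irreducible, the root system there may be taken irreducible. A projection of a root system of type $A$ is linearly isomorphic to $A_N$. A projection of any other classical root system has the form in part 2 of Proposition \ref{classical}.

The only remaining possibility in rank at least $8$ is that $R$ is linearly isomorphic to $E_8$. In the usual coordinates $R$ contains all $\pm e_i\pm e_j$, but no vectors $2e_i$ or $\pm e_i\pm e_j\pm e_l\pm e_t$. Hence the $e_i$ are orthogonal and $e_i+e_j\perp e_i-e_j$. So the metric is standard up to a factor. All triangles are equilateral, and the coupling is constant by Lemma \ref{triangle}.
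\end{proof}

The example for $N=7$ is given in Section 8.

\section{The root polytope}

Let $\Pi$ be the convex hull of $R$. Its vertices are maximal roots, and they behave like the highest root of a root system.

\begin{lemma}\label{vertex}
Let $\theta$ be a vertex of $\Pi$.

$1)$ Every $\theta$-string has at most two elements.

$2)$ If $\theta'\ne\theta$ is a vertex with $(\theta,\theta')>0$, then $\theta,\,-\theta',\,\theta'-\theta$ is a triangle.
\end{lemma}

\begin{proof}
If $\gamma$ and $\gamma-j\theta$ belong to a string, then $j\theta/2$ is the midpoint of the distinct roots $\gamma$ and $j\theta-\gamma$. This is impossible for $j\ge2$, which proves the first part.

Put $\beta=\theta-\theta'\in R$. By the first part the strings of $\theta$ and $\theta'$ have the required form, and (S1) gives $(\theta,\beta)>0$. The line through $\theta$ and $\theta'$ meets $\Pi$ in the segment $[\theta,\theta']$. So $\{\theta,\theta'\}$ is a $\beta$-string. A root $t\beta$ with $t>1$ would give the root $\theta-t\beta$ outside this segment, so $\beta$ is maximal.
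\end{proof}

Join two vertices of $\Pi$ if they are not orthogonal. We call the result the {\it vertex graph}.

\begin{proposition}\label{cross}
If the vertex graph is disconnected, then the vertices are $\pm2e_i$ for an orthogonal basis $e_1,\dots,e_N$, and
$$
\{\pm e_i\pm e_j,\ \pm2e_i\}\subset R\subset\{\pm e_i\pm e_j,\ \pm e_i,\ \pm2e_i\}.
$$
\end{proposition}

\begin{proof}
The components of the graph span mutually orthogonal subspaces $V_a$ with sum $V$. The norm with unit ball $\Pi$ is additive: $\|x\|=\sum_a\|x_a\|$.

Let $\gamma$ be a root with two non-zero components $\gamma_a$ and $\gamma_b$. Take any vertices $\theta\in V_a$ and $\theta'\in V_b$ having positive scalar products with $\gamma$. Then $\gamma-\theta$, $\gamma-\theta'$ and $\gamma-\theta-\theta'$ lie in $R\cup\{0\}$, and
$$
2\ge\|\gamma\|+\|\gamma-\theta-\theta'\|\ge\bigl(\|\gamma_a\|+\|\theta-\gamma_a\|\bigr)+\bigl(\|\gamma_b\|+\|\theta'-\gamma_b\|\bigr)\ge2.
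$$
Equality holds throughout. Since $\theta$ and $\theta'$ are extreme points, this means that $\gamma=t\theta+t'\theta'$ with $t,t'>0$ and $t+t'=1$. The conditions $\|\gamma-\theta\|\le1$ and $\|\gamma-\theta'\|\le1$ give $t=t'=\frac12$.

The argument applies to every vertex in $V_a$ not orthogonal to $\gamma_a$. Hence $\theta$ is orthogonal to all vertices other than $\pm\theta$, and $V_a$ is a line. By irreducibility every $V_a$ occurs in such a root $\gamma$. So the vertices are $\pm2e_i$, and each root either lies on an axis or equals $\pm e_i\pm e_j$.

If one of $\pm e_i\pm e_j$ is a root, then all four are. If $e_i+e_j$ and $e_j+e_l$ are roots, then so is $e_i-e_l$. By irreducibility all pairs of indices occur. Finally, if $te_i\in R$ with $0<t<2$, then $(1-t)e_i+e_j\in R$, whence $t=1$.
\end{proof}

\section{Planar integer configurations}

In this section and the next one $R$ is integer. By Lemma \ref{triangle} the type of every triangle is then a positive integer. In particular, legs are at least as long as bases.

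\begin{thm}\label{plane}
An irreducible balanced integer configuration in the plane is a root system with invariant couplings, $BC(1|1)$ with $k>1$, or $AG_2$.
\end{thm}

Here $A(2|1)$ with parameter $j$ is regarded as $BC(1|1)$ with $k=2j+1$, $q=j$ and $p=r=s=0$.

\begin{proof}
Choose two vertices $\alpha,\beta$ for which $|\det(\alpha,\beta)|$ is maximal among all pairs of roots, with $(\alpha,\beta)\ge0$.

{\it Case 1: $(\alpha,\beta)=0$.} A vertex other than $\pm\alpha,\pm\beta$ would make complementary angles with the lines of $\alpha$ and $\beta$, and by Lemma \ref{vertex} both would be angles of triangles. We show that two of the numbers
$$
\frac{j^2}{(j+1)^2},\qquad\frac1{2(j+1)}\qquad(j\in\mathbb N)
$$
never add up to $1$, which contradicts (\ref{angles}). Two numbers of the second kind are too small. For two of the first kind, the smaller would be $\frac14$ or $\frac49$, but $\frac34$ and $\frac59$ are not rational squares. Finally, $1-j^2/(j+1)^2=(2j+1)/(j+1)^2$ is a reduced fraction with numerator greater than $1$.

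So Proposition \ref{cross} applies. Normalise $h_1=1$ and $h_2=k\ge1$. The string $\{e_2+e_1,e_2-e_1\}$ of $2e_1$ shows that the roots $e_1\pm e_2$ have the same coupling. If $k=1$, equations (\ref{eq1}) and (\ref{eq2}) show that $R$ is $B_2$ or $BC_2$ with invariant couplings.

Let $k>1$. The string $\{2e_1,e_1-e_2,-2e_2\}$ of $e_1+e_2$ has scalar products $2$, $1-k$, $-2k$, so it is not symmetric. Put $\mu=\mu_{e_1+e_2}$. If $\mu\ge3$, the equations $\sigma_1=\sigma_2=\sigma_3=0$ force $c_{2e_2}=0$, since $4k^2$ differs from $4$ and from $(1-k)^2$. If $\mu=2$, elimination of $g_{2e_1}$ from $\sigma_1=\sigma_2=0$ gives
$$
g_{2e_2}=\frac{3(1+k)(3-k)}{16k^2}<\frac34,
$$
whereas $g_{2e_2}\ge2$. Hence $\mu=1$, and (\ref{eq1}), (\ref{eq3}) give $BC(1|1)$.

{\it Case 2: $(\alpha,\beta)>0$.} Put $\gamma=\alpha-\beta$. By maximality of the determinant all roots $x\alpha+y\beta$ satisfy $|x|,|y|,|x+y|\le1$. So $\Pi$ is the hexagon with vertices $\pm\alpha,\pm\beta,\pm\gamma$, and these roots form a triangle of some type $j$.

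The diagonals cut $\Pi$ into six sectors. If $v=x\alpha+y\beta$ is a root with $x,y>0$, then $v\pm\gamma\notin\Pi$ and so $v\perp\gamma$. The same holds in every sector: a root which is not on a diagonal is orthogonal to the outer side of its sector.

{\it Roots on sides and diagonals.} A root $\alpha-y\gamma$, $0<y<1$, on a side gives the root $y\gamma$ on a diagonal. Conversely, a root $y\gamma$ gives the roots $\alpha-y\gamma$ and $\beta+y\gamma$ on that side. Both are orthogonal to $\gamma$, so they coincide. Thus $y=\frac12$ and $|\alpha|=|\beta|$. Such roots therefore come in {\it packets}
$$
\{\pm\gamma/2,\ \pm(\alpha+\beta)/2\},
$$
attached to the base $\gamma$ of the triangle. If $j=1$, any of the three sides may serve as the base, and two packets produce the third.

{\it Roots inside the sectors.} If $v$ is such a root in the sector $(0,\alpha,\beta)$, then $\pm v,\pm(v-\alpha),\pm(v-\beta)$ are roots inside all six sectors. We may therefore assume that $\gamma$ is the base. From $v\perp\gamma$ and $v-\alpha\perp\beta$ we get
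$$
v=\frac t2(\alpha+\beta),\qquad t=\frac{2j}{2j+1},
$$
so each sector contains exactly one interior root. Since $(v,v-\alpha)<0$, the vector $2v-\alpha=(t-1)\alpha+t\beta$ is a root. It lies inside the same sector as $\beta-v$, so the two are equal. This gives $t=\frac23$ and $j=1$. No packet can be present as well, since $\frac12(\alpha+\beta)-v$ would be a second root inside the sector.

There are thus four possibilities.

If there are no roots other than the vertices, Lemma \ref{triangle} gives $A_2$ or $A(2|1)$.

If there are interior roots, then $R=G_2$. The long roots have equal couplings by Lemma \ref{triangle}, and the short ones by the strings of the long roots.

If there is one packet, put $e_1=\gamma/2$ and $e_2=(\alpha+\beta)/2$. Then $h_2/h_1=2j+1$. The $\alpha$-string $\{e_1,-e_2\}$ is not symmetric, so $\mu_\alpha=1$ even for $j=1$. With Lemma \ref{triangle} and (\ref{eq1}) we get $BC(1|1)$ with $q=j$ and $s=0$.

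If there are three packets, the same argument gives $g=2$ at the vertices and $g_{\gamma/2}=9g_{(\alpha+\beta)/2}$ in each packet. The string $\{\alpha/2,-\beta/2\}$ of $(\alpha+\beta)/2$ shows that the packets have the same couplings. This is $AG_2$.
\end{proof}

Every string lies in a planar section. Inspection of the list therefore gives the following facts in any dimension.

\begin{corollary}\label{facts}
$1)$ A maximal root $\alpha$ with $\mu_\alpha\ge2$ is symmetric.

$2)$ If $\beta,\beta'$ are orthogonal maximal roots and $\beta+\beta'\in R$, then $|\beta|=|\beta'|$. The section by their plane is $B_2$ or $BC_2$ and does not contain $\beta/2$.
\end{corollary}

\section{Proof of the main theorem}

By Proposition \ref{converse} and Theorem \ref{plane} it remains to show that an irreducible balanced integer configuration with $N\ge3$ is a root system, $A(n|m)$ or $BC(n|m)$. If the vertex graph is disconnected, this follows from Propositions \ref{cross} and \ref{classical}. So we assume that it is connected.

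Scale $R$ so that its longest roots have length $1$, and call them {\it long}. They are vertices of $\Pi$.

\begin{lemma}\label{table}
Let $\theta$ be long. The only roots parallel to $\theta$ are $\pm\theta$ and possibly $\pm\theta/2$. Let $\gamma$ be any other root with $t=(\theta,\gamma)>0$, and put $\ell=(\gamma,\gamma)$. Then $t\ge\ell/2$, and one of the following holds:

{\rm (a)} $\gamma$ is long and $t=j/(j+1)$ with $j\in\mathbb N$;

{\rm (b)} $\gamma=\theta-\eta$ with $\eta$ as in {\rm (a)}, so that $t=\ell/2=1/(j+1)$;

{\rm (c)} $2\gamma$ is as in {\rm (b)}, so that $t=\ell\le\frac14$;

{\rm (d)} $\theta-\gamma$ is as in {\rm (c)}, so that $t=\ell\ge\frac34$;

{\rm (e)} $t=\frac12$ and $\ell=\frac14(1+\kappa^{-1})$, where $\kappa\ge1$ is a ratio of odd integers.
\end{lemma}

\begin{proof}
The inequality says that the root $\theta-\gamma$ has length at most $1$. The rest is read off from the proof of Theorem \ref{plane}, applied to the planar sections through $\theta$. Cases (a)--(d) are the vertices and packets of a hexagon. Case (e) consists of the short roots of $G_2$, with $\kappa=3$, and the roots $e_2\pm e_1$ of Case 1, where $\theta=2e_2$ and $\kappa=h_2/h_1$.
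\end{proof}

A long root is joined to some vertex not parallel to it, and it is a leg of the resulting triangle. So there are pairs of long roots with scalar product $j/(j+1)$. Let $k$ be the largest $j$ which occurs.

\begin{proposition}\label{k1}
If $k=1$, then $R$ is a root system with invariant couplings.
\end{proposition}

\begin{proof}
Every triangle with a long side is equilateral. By connectedness all vertices are long, and they form an irreducible simply-laced root system $\Phi$ of rank $N$. For this proof rescale so that $(\theta,\theta)=2$ on $\Phi$.

No half of a long root is a root. Indeed, every $\theta\in\Phi$ can be written as $\varepsilon_1-\varepsilon_2$ in a subsystem $A_3=\{\varepsilon_i-\varepsilon_j\}$ with orthonormal $\varepsilon_i$. If $\theta/2\in R$, we obtain in turn the roots
$$
\gamma=(\varepsilon_1-\varepsilon_3)-\tfrac12\theta,\qquad\gamma-(\varepsilon_1-\varepsilon_4)=-\tfrac12\varepsilon_1+\tfrac12\varepsilon_2-\varepsilon_3+\varepsilon_4.
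$$
The last one has squared length $\frac52>2$.

So only case (e) of Lemma \ref{table} can occur for $\gamma\in R\setminus\Phi$. Such a $\gamma$ is a minuscule weight of $\Phi$ with $(\gamma,\gamma)\le1$, and its whole Weyl orbit lies in $R$. The squared lengths of minuscule weights are $i(N+1-i)/(N+1)$ for $A_N$, then $1$ and $N/4$ for $D_N$, and $\frac43$, $\frac32$ for $E_6$, $E_7$.

Suppose that $\Phi=A_N$ and $R$ contains the weights $v_1,\dots,v_{N+1}$ of the standard representation. Since $(v_1,v_2)<0$, the vector $v_1+v_2$ is a root, of squared length $2(N-1)/(N+1)<2$. This length must be at most $1$, so $N=3$. But then $(v_1,v_1)=\frac34$, which corresponds to $\kappa=2$ in (e). This is impossible.

Only the weights of length $1$ of $D_N$, $N\ge3$, remain. One orbit of them gives $B_N$. For $D_4$ two orbits produce the third, and we get $F_4$. In all cases $R$ is a root system, and its couplings are invariant by Theorem \ref{plane}.
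\end{proof}

From now on $k\ge2$. Call two long roots {\it neighbours} if their scalar product is $k/(k+1)$. Their difference is a maximal root of squared length $2/(k+1)$ and multiplicity $k$. By Corollary \ref{facts} it is symmetric.

\begin{lemma}\label{key}
Let $\theta,\theta'$ be neighbours and let $\eta\ne\theta,\theta'$ be a long root with $(\theta,\eta)>0$. Put $\beta=\theta-\theta'$ and $\beta'=\theta-\eta$. Then one of the following holds:

{\rm (i)} $\eta$ is a neighbour of both $\theta$ and $\theta'$;

{\rm (ii)} $\eta$ is a neighbour of $\theta$, the roots $\beta,\beta'$ are orthogonal, $\beta+\beta'\in R$, and $\theta-\beta-\beta'$ is a long root;

{\rm (iii)} $\eta$ is a neighbour of $\theta'$ and not of $\theta$;

{\rm (iv)} $(\theta,\eta)=\frac12$ and $(\theta',\eta)=0$, so that $\beta'$ is a neighbour of $\theta'$.
\end{lemma}

\begin{proof}
Write $x=(\theta,\eta)=j/(j+1)$ with $j\le k$, and $x'=(\theta',\eta)$. By Lemma \ref{vertex} the root $\beta'$ is maximal, and $|\beta'|^2=2/(j+1)$.

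Apply Lemma \ref{table} to the long root $\eta$ and to $\pm\beta$. Since $\beta$ is maximal with $|\beta|^2\le\frac23$, only (b) and (e) are possible when they are not orthogonal. Hence
$$
x-x'=(\beta,\eta)\in\Bigl\{0,\ \pm\frac1{k+1},\ \pm\frac12\Bigr\}.
$$
By (a), either $x'=0$ or $\frac12\le|x'|<1$. So $x-x'=\pm\frac12$ forces $x=\frac12$ and $x'=0$, which is (iv).

In the other cases consider
$$
t=(\theta',\beta')=\frac k{k+1}-x'.
$$
By Lemma \ref{table} either $t=0$ or $|t|\ge\frac12|\beta'|^2=1/(j+1)$.

If $x'=x$, then $t=\frac1{j+1}-\frac1{k+1}$. So $t=0$ and $j=k$, which is (i).

If $x'=x+\frac1{k+1}$, then $j<k$ because $x'<1$, and $t=\frac1{j+1}-\frac2{k+1}$. Again $t=0$, which is (iii).

If $x'=x-\frac1{k+1}$, then $t=\frac1{j+1}$ and $(\beta,\beta')=(\theta,\beta')-t=0$. The vector $\theta'-\beta'$ is a long root. Its scalar product with $\theta$ is $\frac k{k+1}-\frac1{j+1}>0$, so $\beta+\beta'\in R$. Corollary \ref{facts} gives $j=k$, which is (ii).
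\end{proof}

\begin{lemma}\label{F}
There are orthogonal vectors $e_0,e_1,\dots,e_n$, $n\ge2$, with $(e_0,e_0)=\frac k{k+1}$ and $(e_i,e_i)=\frac1{k+1}$ for $i\ge1$, such that one of the sets
$$
F=\{e_0-e_i\}_{1\le i\le n},\qquad F=\{e_0\pm e_i\}_{1\le i\le n}
$$
consists of long roots and contains all neighbours of its elements. In the first case the vectors $e_i$ are taken in a larger space.
\end{lemma}

\begin{proof}
Fix a long root $\theta$ which has a neighbour, and let $B$ be the set of differences $\theta-\theta'$ over all its neighbours $\theta'$. By Lemma \ref{key} two distinct elements of $B$ have scalar product $\frac1{k+1}$ or $0$.

If the second value does not occur, then $\theta$ and its neighbours are pairwise neighbours. They have the Gram matrix of the first set.

Otherwise let $\beta,\beta'\in B$ be orthogonal and put $2e_1=\beta+\beta'$. The root $\eta=\theta-2e_1$ is long, and $(\theta,\eta)=\frac{k-1}{k+1}$. Take any $\beta''\in B$ and apply Lemma \ref{key} to $\theta$, $\theta-\beta''$ and $\eta$. We have
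$$
(\theta-\beta'',\eta)=\frac{k-2}{k+1}+(\beta'',2e_1)\ge\frac{k-2}{k+1}.
$$
Case (iv) would require both $k=3$ and the vanishing of this number. So (iii) holds, and $(\beta'',e_1)=\frac1{k+1}=(e_1,e_1)$.

Thus $\beta''=e_1+e$ with $e\perp e_1$ and $|e|=|e_1|$. The vector $e_1-e=(\theta-\beta'')-\eta$ is a root whose scalar product with $\theta$ is $\frac1{k+1}$, so it also belongs to $B$. If $e'\ne\pm e$ is another such vector, then both numbers $\frac1{k+1}\pm(e,e')$ lie in $\{0,\frac1{k+1}\}$, whence $(e,e')=0$. Therefore
$$
B=\{e_1\pm e_i:\ 2\le i\le n\}.
$$
The vector $e_0=\theta-e_1$ is orthogonal to $e_1,\dots,e_n$, and we take the second set as $F$.

In both cases $F$ contains all neighbours of $\theta$. It is the orbit of $\theta$ under the reflections along the elements of $B$, which are symmetries of $R$. This proves the lemma.
\end{proof}

\begin{lemma}\label{planes}
Case {\rm (e)} of Lemma \ref{table} does not occur for $\theta\in F$. The set $F$ spans $V$, and every root lies in a plane spanned by two elements of $F$.
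\end{lemma}

\begin{proof}
Let $\theta'$ be a neighbour of $\theta\in F$. Suppose that $\gamma$ is as in (e), so that $\frac14<\ell\le\frac12$. Then $\gamma^*=\theta-\gamma$ is also as in (e), with the same $\ell$. Since $(\theta',\gamma)+(\theta',\gamma^*)=\frac k{k+1}\ge\frac23$, we may assume that $(\theta',\gamma)\ge\frac13$.

Lemma \ref{table} for $\theta'$ then gives $(\theta',\gamma)=\frac12$, and so
$$
0<(\theta',\gamma^*)=\frac{k-1}{2(k+1)}<\frac12.
$$
By the same lemma $\gamma^*=\theta'-\eta$ is as in (b), and $\ell=\frac{k-1}{k+1}=\frac2{j+1}$. The inequalities $\ell\le\frac12$ and $j\le k$ force $j=k=3$, so $\eta\in F$. Scalar products within $F$ are then at least $\frac12$, and $(\theta,\gamma^*)=\frac34-(\theta,\eta)\le\frac14$. This contradicts $(\theta,\gamma^*)=\frac12$.

Hence a root not orthogonal to $\theta$ lies in a plane spanned by $\theta$ and a long root $\eta$ with $(\theta,\eta)>0$. By Lemma \ref{key} either $\eta$ or $\theta-\eta$ belongs to $F$. So every root is orthogonal to $F$ or lies in a plane spanned by two elements of $F$. By irreducibility $F$ spans $V$, and the first alternative does not occur.
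\end{proof}

We can now list the roots. By Lemma \ref{planes} and Case 2 of Theorem \ref{plane}, the section by a plane through two elements of $F$ consists of the vertices of a hexagon and possibly some packets.

Let $F=\{e_0-e_i\}$, so that $n=N\ge3$. A packet would contain $\frac12(e_i-e_j)$. This is impossible, because its Cartan number with the symmetric root $e_i-e_l$ would be $\frac12$. So $R=\{e_i-e_j:\ 0\le i\ne j\le n\}$, and part 1 of Proposition \ref{classical} applies.

Let $F=\{e_0\pm e_i\}$. The hexagons give the roots $\pm e_0\pm e_i$, $\pm e_i\pm e_j$ and $\pm2e_i$ for $1\le i\ne j\le n$. The vectors $\frac12(e_i\pm e_j)$ are not roots, by part 2 of Corollary \ref{facts}. The vectors $\frac12(e_0\pm e_i)$ are not roots, because their Cartan numbers with the symmetric root $e_i-e_j$ would be $\pm\frac12$. So the only possible packets are $\{\pm e_i,\pm e_0\}$, and part 2 of Proposition \ref{classical} applies.

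This completes the proof of Theorem \ref{main}. \qed

\section{Exceptional examples and elliptic potentials}

The following two configurations show that the hypotheses of our theorems are needed. Both are of the kind produced by Feigin's restriction procedure \cite{F2}, and they can be checked as in Proposition \ref{converse}.

Let $R\subset\mathbb R^7$ consist of the roots of $E_7$, of squared length $2$ and with $g=\frac34$, and the $56$ minuscule weights, of squared length $\frac32$ and with $g=2$. The hyperplanes of $E_7$ are mirrors. Let $v$ be a minuscule weight. Up to sign, a $v$-string is either a single root orthogonal to $v$ or a pair $\{v',v'-v\}$ with $(v,v')=\frac12$. For such a pair
$$
\sigma_1=3\cdot\tfrac12-\tfrac32\cdot1=0.
$$
So $R$ is a locus configuration. It is not a root system, and its $182$ vectors are too many for $A(n|m)$ or $BC(n|m)$ in dimension $7$. This completes the proof of Theorem \ref{stable}.

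Next let $R\subset\mathbb R^2$ be the union of the orbits of
$$
(1,0),\quad(2,0),\quad(1,1),\quad(2,1)
$$
under the Weyl group of $B_2$, with $c_\alpha=60,\ 15,\ 40,\ 10$ respectively. The first three orbits give mirrors. The strings of $(2,1)$ are, up to sign, $\{(-1,2)\}$ and
$$
\{(2,-1),(0,-2)\},\quad\{(1,2),(-1,1)\},\quad\{(2,0),(0,-1)\},\quad\{(1,1),(-1,0)\},
$$
and $\sigma_1$ vanishes on each of them. The multiplicities are $\frac{15}2$, $\frac32$, $4$ and $1$. So in Theorem \ref{main} integrality cannot be weakened to $\mu_H\ge1$.

Finally, replace $\sin^{-2}z$ in (\ref{L}) by a Weierstrass function $\wp(z)$ whose period lattice meets $\mathbb R$ in $\pi\mathbb Z$. The locus conditions make sense as before. For integer multiplicities they define the generalised Lam\'e operators of \cite{CEO}.

\begin{corollary}
Theorems \ref{main} and \ref{stable} also hold for the potentials $\sum c_\alpha\wp((\alpha,x))$.
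\end{corollary}

\begin{proof}
The difference between this potential and $u$ is smooth on $V$. So the elliptic locus conditions imply that the function (\ref{der}) has no singularities on $H_l$. By the expansion $f(z)=\sum_{j\in\mathbb Z}(z-\pi j)^{-2}$ it is the sum of its polar parts, and hence vanishes. The same expansion gives $u=\sum_Hg_H/\mathrm{dist}(x,H)^2$, so a mirror of the elliptic potential is a mirror of $u$. The proof of Proposition \ref{strings} now shows that $R$ is balanced.

Conversely, the verifications in Proposition \ref{converse} and in the examples above use only the evenness and periodicity of $f$.
\end{proof}

\section{Concluding remarks}

Three parts of the general classification problem are not settled here.

The first is the case of non-integer multiplicities in dimensions $2\le N\le7$. It contains the exceptional systems of \cite{SV1} and the restrictions of exceptional root systems from \cite{F2}. Theorem \ref{stable} leaves finitely many linear types of sets $R$, so that only the metric and the couplings are unknown. We have not solved the string equations for all of them.

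The second is the case of complex vectors or couplings. The families $A(n|m)$ and $BC(n|m)$ continue analytically to it, and the symmetric superspaces of \cite{SV2} lie there, at negative $k$. Further configurations also appear, such as the one with three different masses found in \cite{CV}. Positivity was essential in Theorem \ref{grs} and in the comparison of lengths. The first part of Lemma \ref{vertex} uses only convexity, so the root polytope may be useful in that case too.

The third is the rational case. A rational potential has only one singular hyperplane in each direction, so there are no string equations, and our method does not apply.

\end{document}
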